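\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Snew}{S_k(\fN)^{\textup{$\fD$-new}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
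\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{alg}[equation]{Algorithm}

\begin{document}

\title[Hecke eigenvalues from Eisenstein series]{Computing Hecke eigenvalues of Hilbert modular forms from two Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short classical proof of the theorem of Greenberg and Voight that the Hecke eigenvalues of Hilbert cusp forms are computable. The cusp forms are constructed directly from the Eisenstein series of weights $4$ and $12$, without quaternion algebras, cohomology, or a trace formula.
\end{abstract}

\maketitle

Let $F$ be a totally real field of degree $n$, and let $S_k(\fN)$ be the space of Hilbert cusp forms over $F$ of weight $k$ and level $\fN$. The standard algorithms for this space first replace it, by means of the Jacquet--Langlands correspondence, with a space of forms on a quaternion algebra; see \cite{DV} for a survey. Demb\'el\'e \cite{Dembele} and Demb\'el\'e and Donnelly \cite{DD} use a definite algebra, and Hein, Tornar\'ia, and Voight \cite{HTV} pass from there to ternary quadratic forms. Definite algebras miss the case in which $n$ is odd and $\fN$ is a square. Greenberg and Voight \cite{GV} reach this case through the cohomology of a Shimura curve, by a method recently accelerated by Ba\"it and Page \cite{BP}. Besides the Jacquet--Langlands correspondence, their proof requires the Eichler--Shimura isomorphism for Shimura curves and algorithms for quaternion orders, for fundamental domains and the word problem \cite{Voight}, and for generators of quaternionic ideals \cite{KV}. Another route to the eigenvalues is an explicit Eichler--Selberg trace formula, as in \cite{KSW}.

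In this article we show that computability follows from the classical theory of Fourier expansions alone. We prove the following.

\begin{theorem*}
Let $F$ have strict class number $1$. The systems of Hecke eigenvalues in $S_k(\fN)$ can be computed from $F$, $\fN$, and $k\in(2\ZZ_{>0})^n$ by an explicit algorithm.
\end{theorem*}

The full statement, which includes new subspaces and Atkin--Lehner involutions, is Theorem \ref{main}. It contains \cite[Theorem 3.10]{GV} and drops the conditions imposed there on the factorization of the level.

The proof rests on two observations. First, if every $k_j\geq 18$, then a single Rankin--Cohen bracket of Eisenstein series generates $S_k(\fN)$, oldforms included, under the adjoints of the Hecke operators. The reason is that its inner product with an eigenform is an absolutely convergent Euler product. Second, any weight $k$, and in particular weight $2$, is determined by the two large weights $k+16$ and $9k$: with $E=E_4^4$ we have
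\[
E\cdot S_k(\fN)=\{g\in S_{k+16}(\fN) : g^9\in E^9\cdot S_{9k}(\fN)\}.
\]
A form built in this way from Eisenstein series has a known expansion at every cusp, so any operator can be applied to it straight from the definition.

Both observations have antecedents. The inner product is evaluated by the method of Rankin \cite{Rankin}, which was extended to brackets by Zagier \cite{Zagier} and to Hilbert modular forms by Choie, Kim, and Richter \cite{CKR}. Closest to our first step is the work of Zhang and Zhou \cite{ZZ}, who prove the nonvanishing in level $1$, following Duke and Ghate, in order to study identities between eigenforms. Over $\QQ$, spanning theorems for products of Eisenstein series go back to Kohnen and Zagier \cite{KZ}, and Westerholt-Raum \cite{Raum} and Dickson and Neururer \cite{DN} use them to find expansions at cusps. Babei, Rolen, and Wagner \cite{BRW} applied Hecke operators to such products to obtain particular spaces over two cubic fields. Dividing by an Eisenstein series, and proving a quotient holomorphic by raising it to a power, are devices from weight one; Moy and Specter \cite{MS} use them for Hilbert forms, with numerators supplied by the quaternionic algorithm. What we add is a generator valid at every level, and the combination of these ideas into an algorithm that provably succeeds on every input.

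We fix notation in \S\ref{S:HMF} and bound the number of Fourier coefficients needed in \S\ref{S:bound}. The two observations are proved in \S\ref{S:eis}. The algorithms occupy \S\S\ref{S:exp}--\ref{S:alg}.

\section{Hilbert modular forms}\label{S:HMF}

The material in this section is standard; see \cite[Chapter I]{Freitag}, \cite[Chapter 1]{Garrett}, and \cite[\S\S1--2]{Shimura}.

Let $F$ have ring of integers $\ZZ_F$, discriminant $d_F$, and strict class number $1$. Then the group $U$ of totally positive units equals $\ZZ_F^{\times2}$, and ideals $\fa,\fb,\fm,\fp$ (always nonzero and integral) have totally positive generators $a,b,m,p$. Let $\delta\gg0$ generate the different. We embed $F$ in $\RR^n$ and operate on vectors coordinatewise. We write $\Tr z=\sum z_j$, $\Nm z=\prod z_j$, and $z^k=\prod z_j^{k_j}$, and we identify an integer $l$ with $(l,\dots,l)$.

Let $G=\GL_2^+(F)$ be the group of matrices of totally positive determinant. For a weight $k\in(2\ZZ_{>0})^n$, it acts on functions of $z=x+iy\in\cH^n$, where $\cH$ is the upper half-plane, by
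\[
(f|_k\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}f(\gamma z),\qquad \gamma=\smat abcd.
\]
We usually omit the subscript. Put $q^\nu=e^{2\pi i\Tr(\nu z/\delta)}$. A holomorphic function $f$ fixed by a congruence subgroup of $\SL_2(\ZZ_F)$ has expansions
\[
f|\alpha=\sum_\nu a_\nu(f|\alpha)\,q^\nu\qquad(\alpha\in G),
\]
each indexed by a lattice in $F$. It is a \emph{modular form} if only $\nu=0$ and $\nu\gg0$ occur, and a \emph{cusp form} if only $\nu\gg0$ occur. The last condition is equivalent to requiring that every $f|\alpha$ tend to $0$, uniformly in $x$, as $\min y_j\to\infty$. For cusp forms $f,g$ fixed by a congruence subgroup $\Gamma$, the quantities
\[
\|f\|=\sup_z\, y^{k/2}|f(z)|,\qquad
\langle f,g\rangle=\frac1{\operatorname{vol}(\Gamma\backslash\cH^n)}\int_{\Gamma\backslash\cH^n}f\,\overline g\,y^{k-2}\,dx\,dy
\]
are finite, independent of $\Gamma$, and $G$-invariant.

Let $\Gamma(\fN)\subset\Gamma_0(\fN)\subset\SL_2(\ZZ_F)$ consist of the matrices which are, respectively, trivial and upper triangular modulo $\fN$. Then $S_k(\fN)$ is the space of cusp forms fixed by $\Gamma_0(\fN)$. (Allowing determinants in $U$, as in \cite{GV}, only adds scalar matrices.) For $f\in S_k(\fN)$ the exponents $\nu$ lie in $\ZZ_F$, and $a_{\eta\nu}(f)=\eta^{k/2}a_\nu(f)$ for $\eta\in U$.

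For any ideal $\fm$, prime to $\fN$ or not, the \emph{Hecke operator} $T_\fm$ on $S_k(\fN)$ is
\[
f|T_\fm=\sum_{\alpha\in\Delta_\fm}f|\alpha,\qquad
\Delta_\fm=\left\{\smat at0b : \fa\fb=\fm,\ \fa+\fN=\ZZ_F,\ t\in\ZZ_F/\fb\right\},
\]
where one generator is chosen for each ideal and one representative for each residue class. These operators commute, $T_{\fa\fb}=T_\fa T_\fb$ for coprime $\fa,\fb$, and $T_\fm$ is a polynomial in the $T_\fp$ with $\fp\mid\fm$ prime. Let $\TT$ be the $\CC$-algebra they generate. Only $\fa=(1)$ contributes to the coefficient of $q^1$, and so
\begin{equation}\label{a1}
a_1(f|T_\fm)=\Nm(\fm)\,m^{-k/2}\,a_m(f).
\end{equation}
For $\fp^e\parallel\fN$, the \emph{Atkin--Lehner involution} $W_{\fp^e}$ is the action of any integral matrix $\smat{p^es}{t}{c}{p^e}$ of determinant $p^e$ with $s\in\ZZ_F$ and $c\in\fN$.

For $\fD\mid\fN$, the space $\Snew$ is the orthogonal complement in $S_k(\fN)$ of the spaces $S_k(\fN/\fp)|\beta$, where $\fp\mid\fD$ is prime and $\beta\in\{1,\smat p001\}$. It is preserved by the $T_\fp$ with $\fp\nmid\fN$ and by the $W_{\fp^e}$, and these operators commute and are self-adjoint.

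Adjoints and new subspaces can be described without integrals. Let $f\in S_k(\fN)$, and let $\alpha\in G$ be integral of determinant $m$. Then $\alpha^{-1}\Gamma(m\fN)\alpha\subset\Gamma(\fN)$, so $g=f|\alpha^{-1}$ is fixed by $\Gamma(m\fN)$. For $\fM\mid\fN$, the orthogonal projection $P_\fM(g)$ of $g$ to $S_k(\fM)$ is therefore the average of the forms $g|\gamma$ over the finite set $\Gamma(m\fN)\backslash\Gamma_0(\fM)$. By $G$-invariance of the inner product, the adjoint of $T_\fm$ is
\begin{equation}\label{adjoint}
f|T_\fm^*=\sum_{\alpha\in\Delta_\fm}P_\fN(f|\alpha^{-1}),
\end{equation}
and
\begin{equation}\label{new}
\Snew=\{f\in S_k(\fN): P_{\fN/\fp}(f|\beta^{-1})=0\text{ for all $\fp,\beta$ as above}\}.
\end{equation}

\section{Fourier coefficients and the Hecke algebra}\label{S:bound}

We need to know how many coefficients determine a cusp form. Bounds of this kind are well known (see for example \cite{BGP}). A crude one suffices, and we prove it by the classical supremum argument of Siegel and Maass.

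Put $\epsilon=\frac12d_F^{-2/n}$ and $w=[\SL_2(\ZZ_F):\Gamma_0(\fN)]\,k$. Choose a positive integer $R$ such that
\[
\theta:=2^{\Tr w/2}\,n\,e^{-\pi\epsilon R}\,(1-e^{-\pi\epsilon})^{-n}<1,
\]
and set $B(k,\fN)=R^n$.

\begin{lemma}\label{sturm}
If $f\in S_k(\fN)$ and $a_\nu(f)=0$ whenever $\Nm\nu\leq B(k,\fN)$, then $f=0$.
\end{lemma}

\begin{proof}
The product $\Phi=\prod_\gamma f|\gamma$ over $\Gamma_0(\fN)\backslash\SL_2(\ZZ_F)$ is a cusp form of weight $w$ and level $1$. Its exponents have norm greater than $R^n$, because $\Nm(\nu+\nu')\geq\Nm\nu$ for $\nu,\nu'\gg0$. It is enough to show that $\Phi=0$.

For $z\in\cH^n$, the vectors $(cz+d)/\sqrt y$ with $c,d\in\ZZ_F$ form a lattice of covolume $d_F$ in $\CC^n$. Since $(2\pi)^n>4^n$, Minkowski's theorem gives a nonzero pair $(c,d)$ with $|c_jz_j+d_j|^2/y_j\leq2d_F^{1/n}$ for all $j$. Dividing by a greatest common divisor does not increase $|\Nm(cz+d)|$, and yields the bottom row of a matrix $\gamma\in\SL_2(\ZZ_F)$ with $\Nm(\operatorname{Im}\gamma z)\geq2^{-n}d_F^{-1}$. So the supremum defining $\|\Phi\|$ may be restricted to those $z$ for which $u=y/\delta$ satisfies $\Nm u\geq\epsilon^n$.

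Fix such a $z$. The Fourier integral at height $y/2$ gives $|a_\nu(\Phi)|\leq\|\Phi\|(y/2)^{-w/2}e^{\pi\Tr(\nu u)}$, whence
\[
y^{w/2}|\Phi(z)|\leq2^{\Tr w/2}\,\|\Phi\|\sum_{\nu\gg0,\ \Nm\nu>R^n}e^{-\pi\Tr(\nu u)}.
\]
Distinct $\nu,\nu'\in\ZZ_F$ have $|\Nm(\nu u-\nu'u)|\geq\epsilon^n$, so each cube $\epsilon(t+[0,1)^n)$ with $t\in\ZZ_{\geq0}^n$ contains at most one of the points $\nu u$ in this sum. If it contains one, then some $t_j\geq R$, since $\Nm(\nu u)>(\epsilon R)^n$. Summing $e^{-\pi\epsilon\Tr t}$ over such $t$ gives $\|\Phi\|\leq\theta\|\Phi\|$, and so $\Phi=0$.
\end{proof}

Thus, after choosing one generator $m$ for each ideal $\fm$, we have an injective linear map
\begin{equation}\label{vec}
f\mapsto v(f)=(a_m(f))_{\Nm\fm\leq B(k,\fN)}
\end{equation}
from $S_k(\fN)$ to a space of finite dimension.

\begin{lemma}\label{hecke}
Let $B=B(k,\fN^2)$.
\begin{enumerate}
\item[(a)] The $T_\fm$ with $\Nm\fm\leq B$ span $\TT$.
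\item[(b)] Every $T_\fm$ with $\fm$ prime to $\fN$ is a polynomial in the $T_\fp$ with $\fp\nmid\fN$ and $\Nm\fp\leq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Send $T\in\TT$ to the functional $f\mapsto a_1(f|T)$. By (\ref{a1}), $T_\fm$ goes to a nonzero multiple of $a_m$. The map is injective: if $T$ goes to $0$, then $a_1(f|T|T_\fm)=a_1(f|T_\fm|T)=0$ for all $f$ and $\fm$, so $f|T=0$. Now (a) follows because the $a_m$ with $\Nm\fm\leq B$ span the dual of $S_k(\fN)\subset S_k(\fN^2)$, by Lemma \ref{sturm}.

For (b), let $f\in S_k(\fN)$. If $\fb\mid\fN$, then
\[
\Nm(\fb)\sum_{\nu\in\fb}a_\nu(f)q^\nu=\sum_{t\in\ZZ_F/\fb}f(z+t/b)=f|T_\fb|\smat b001\in S_k(\fN^2).
\]
By inclusion-exclusion, the sum of the terms $a_\nu(f)q^\nu$ with $\nu$ prime to $\fN$ also lies in $S_k(\fN^2)$. By Lemma \ref{sturm}, these terms all vanish if those with $\Nm\nu\leq B$ do. So among the functionals $a_m$ with $\fm$ prime to $\fN$, those with $\Nm\fm\leq B$ span the rest. The same then holds for the $T_\fm$, and (b) follows.
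\end{proof}

\section{Eisenstein series and cusp forms}\label{S:eis}

Let $\Gamma_\infty$ be the upper triangular subgroup of $\SL_2(\ZZ_F)$. For an even integer $l\geq4$, the series
\[
E_{l,\fN}=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(\fN)}1|_l\gamma
\]
converges absolutely and locally uniformly to a modular form of weight $l$ for $\Gamma_0(\fN)$. In level $1$ it has the expansion \cite[\S I.6]{vdG}
\begin{equation}\label{El}
E_l=1+\kappa_l\sum_{0\ll\nu\in\ZZ_F}\sigma_{l-1}(\nu)\,q^\nu,
\end{equation}
where $\kappa_l=2^n/\zeta_F(1-l)\in\QQ^\times$ and $\sigma_s(\fm)=\sum_{\fa\mid\fm}\Nm(\fa)^s$. In general, with $\mu$ the M\"obius function,
\begin{equation}\label{ElN}
\prod_{\fp\mid\fN}(1-\Nm(\fp)^{-l})\,E_{l,\fN}(z)=\sum_{\fa\fb=\fN}\mu(\fa)\Nm(\fa)^{-l}E_l(bz).
\end{equation}
Indeed, $\zeta_F(l)$ times either side is the sum of $\Nm(cz+d)^{-l}$ over the nonzero pairs $(c,d)$, modulo units, with $c\in\fN$ and $d\in\ZZ_F$ prime to $\fN$.

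Let $\partial_j=\frac{\delta_j}{2\pi i}\frac{\partial}{\partial z_j}$, so that $\partial^sq^\nu=\nu^sq^\nu$. For $r\in\ZZ_{\geq0}^n$, the \emph{Rankin--Cohen bracket} in weights $k,l$ is
\[
[f,g]_r=\sum_{s+t=r}(-1)^{\Tr t}\binom{k+r-1}{t}\binom{l+r-1}{s}\,\partial^sf\,\partial^tg,
\]
where $s,t\in\ZZ_{\geq0}^n$ and the binomial coefficients are products over the coordinates. For all holomorphic $f,g$ and all $\alpha\in G$ we have
\begin{equation}\label{cov}
[f,g]_r|_{k+l+2r}\,\alpha=[f|_k\alpha,\,g|_l\alpha]_r.
\end{equation}
In one variable, for real matrices of positive determinant, this is Cohen's identity \cite[Theorem 7.1]{Cohen}. It follows when $f$ and $g$ are products of functions of one variable, and hence in general, since at each point both sides are bilinear in finitely many Taylor coefficients of $f$ and $g$.

\begin{prop}\label{large}
Suppose that $k_j\geq18$ for all $j$, and put $h_k=[E_4,E_{12,\fN}]_r$ with $r=k/2-8$. Then $h_k\in S_k(\fN)$, and the forms $h_k|T_\fm^*$ with $\Nm\fm\leq B(k,\fN^2)$ span $S_k(\fN)$.
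\end{prop}

\begin{proof}
Write $h=h_k$. By (\ref{cov}), $h$ is a modular form of weight $k$ for $\Gamma_0(\fN)$, and every $h|\alpha$ is a bracket of modular forms. Each term of this bracket contains a derivative, as $r\neq0$, and so has constant term zero. Thus $h\in S_k(\fN)$.

By Lemma \ref{hecke}(a), the orthogonal complement of the given forms is
\[
\{f\in S_k(\fN):\langle f|T,h\rangle=0\text{ for all }T\in\TT\}.
\]
This space is $\TT$-stable. If it is nonzero, it contains a common eigenvector $f$ of $\TT$, say $f|T_\fm=\lambda_\fm f$, and $\langle f,h\rangle=0$. By (\ref{a1}) we have $a_1(f)\neq0$, and after scaling, $a_m(f)=\lambda_\fm\Nm(\fm)^{-1}m^{k/2}$. We obtain a contradiction by evaluating $\langle f,h\rangle$.

Let $\doteq$ denote equality up to a nonzero constant. Differentiating $E_{12,\fN}$ term by term and using (\ref{cov}), we find
\[
h=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(\fN)}[E_4,1]_r|_k\gamma,
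\qquad [E_4,1]_r\doteq\varphi:=\sum_{\nu\gg0}\sigma_3(\nu)\,\nu^rq^\nu.
\]
A fundamental domain for $\Gamma_\infty$ is given by $x\in\RR^n/\ZZ_F$ and $y\in\RR_{>0}^n/U$. Unfold the sum over $\gamma$, integrate in $x$, and then unfold the action of $U$ on $\nu$ and $y$:
\begin{align*}
\langle f,h\rangle&\doteq\int_{\Gamma_\infty\backslash\cH^n}f\,\overline\varphi\,y^{k-2}\,dx\,dy
\doteq\sum_\fm a_m(f)\,\sigma_3(\fm)\,m^r\int_{\RR_{>0}^n}e^{-4\pi\Tr(my/\delta)}y^{k-2}\,dy\\
&\doteq\sum_\fm a_m(f)\,\sigma_3(\fm)\,m^{r+1-k}
=\sum_\fm\lambda_\fm\,\sigma_3(\fm)\Nm(\fm)^{-8}.
\end{align*}
An ideal $\fm$ has at most $\Nm\fm$ divisors, so $\sigma_s(\fm)\leq\Nm(\fm)^{s+1}$. If we replace $f$ by $\|f\|y^{-k/2}$ and each term of $\varphi$ by its absolute value, the same calculation gives a multiple of $\sum\sigma_3(\fm)\Nm(\fm)^{-7}<\infty$. This justifies the interchanges.

Since $\|\cdot\|$ is $G$-invariant, $|\lambda_\fm|\leq\#\Delta_\fm\leq\sigma_1(\fm)\leq\Nm(\fm)^2$. So the term $\lambda_\fm\sigma_3(\fm)\Nm(\fm)^{-8}$, which is multiplicative in $\fm$, has absolute value at most $\Nm(\fm)^{-2}$. The series is therefore an absolutely convergent Euler product, and each factor differs from $1$ by at most $\sum_{e\geq1}4^{-e}=1/3$. Hence $\langle f,h\rangle\neq0$.
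\end{proof}

For any weight $k$, Proposition \ref{large} applies to both $k+16$ and $9k$. Put $E=E_4^4$.

\begin{prop}\label{small}
For every $k\in(2\ZZ_{>0})^n$,
\[
E\cdot S_k(\fN)=\{g\in S_{k+16}(\fN):g^9\in E^9\cdot S_{9k}(\fN)\}.
\]
\end{prop}

\begin{proof}
The inclusion $\subset$ is clear. Conversely, let $g^9=E^9\phi$ with $\phi\in S_{9k}(\fN)$. The meromorphic function $f=g/E$ is fixed by $\Gamma_0(\fN)$ in weight $k$ and satisfies $f^9=\phi$. So $f$ is locally bounded, and hence holomorphic by Riemann's extension theorem. It is a cusp form because $(f|\alpha)^9=\phi|\alpha$ tends to $0$ as $\min y_j\to\infty$.
\end{proof}

The remaining sections turn these two propositions into the following theorem.

\begin{theorem}\label{main}
There is an explicit algorithm with the following specification. The input is a totally real field $F$ of strict class number $1$, ideals $\fD\mid\fN$ of $\ZZ_F$, and a weight $k\in(2\ZZ_{>0})^n$. The output is the list of systems of simultaneous eigenvalues on $\Snew$ of the operators $T_\fp$ \textup{(}$\fp\nmid\fN$\textup{)} and $W_{\fp^e}$ \textup{(}$\fp^e\parallel\fN$\textup{)}.
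\end{theorem}

Each system is listed exactly once. It is given by its Atkin--Lehner signs together with a program which, on input any $\fp\nmid\fN$, returns the eigenvalue of $T_\fp$ as an exact algebraic number. The choice $\fD=(1)$ gives the whole space $S_k(\fN)$.

\section{Algorithms for Fourier expansions}\label{S:exp}

We use exact arithmetic in $\Qbar\subset\CC$ and the basic algorithms for ideals in number fields \cite{CohenBook}. Totally positive generators, matrices in $\SL_2(\ZZ_F)$ with a given coprime column, Atkin--Lehner matrices, and lifts from $\SL_2(\ZZ_F/\fa)$ to $\SL_2(\ZZ_F)$ all exist, so they can be found by enumeration. The lifts supply the coset representatives needed for the averages $P_\fM$.

An \emph{encoding} of a modular form $f$ is a program which, given $\alpha\in G$ and an integer $t$, returns the finite sum $\sum_{\Tr\nu\leq t}a_\nu(f|\alpha)q^\nu$, with coefficients in $\Qbar$.

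\begin{lemma}\label{encode}
One can construct encodings of the following forms:
\begin{enumerate}
\item[(a)] the Eisenstein series $E_l$;
\item[(b)] $\Qbar$-linear combinations, $G$-translates, products, and brackets of encoded forms;
\item[(c)] a modular form $f$, given an encoding of $Ef$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The constant $\kappa_l$ is found by Siegel's method \cite{Siegel}. On the diagonal $z=(\tau,\dots,\tau)$, the series (\ref{El}) becomes a modular form $1+\kappa_l\psi(\tau)$ of weight $ln$ for $\SL_2(\ZZ)$, where $\psi$ is a known power series in $e^{2\pi i\tau}$ with integer coefficients. No other scalar in place of $\kappa_l$ gives such a form, since otherwise $1$ would be one. Comparing successive coefficients with those of the standard basis of forms of weight $ln$ for $\SL_2(\ZZ)$ gives linear equations over $\QQ$ in finitely many unknowns. Finitely many of them determine $\kappa_l$, and we stop when they do.

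Now let $\alpha\in G$. Its first column is proportional to a coprime pair in $\ZZ_F$, so we can write $\alpha=\gamma\smat ab0d$ with $\gamma\in\SL_2(\ZZ_F)$ and $a/d\gg0$. Then
\begin{equation}\label{translate}
E_l|\alpha=\Nm(a/d)^{l/2}\Bigl(1+\kappa_l\sum_{0\ll\nu\in\ZZ_F}\sigma_{l-1}(\nu)\,e^{2\pi i\Tr(\nu b/(d\delta))}\,q^{\nu a/d}\Bigr),
\end{equation}
and the exponential factors are roots of unity.

(b) For translates, use $(f|\beta)|\alpha=f|\beta\alpha$. The other operations commute with the action of $G$, by (\ref{cov}) in the case of brackets. Moreover the terms with $\Tr\nu\leq t$ of the result depend only on the terms with $\Tr\nu\leq t$ of the arguments.

(c) By (\ref{translate}), $E|\alpha=c(1-\rho)$, where $c\in\QQ^\times$ and $\rho$ has only totally positive exponents. Modulo terms with $\Tr\nu>t$ the series $\rho$ is nilpotent, so $f|\alpha=c^{-1}(1+\rho+\rho^2+\cdots)\cdot((Ef)|\alpha)$ is a finite calculation.
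\end{proof}

By (\ref{ElN}), we can therefore encode $E_{12,\fN}$ and $h_k$. The operators $T_\fm$ and $W_{\fp^e}$, the adjoints (\ref{adjoint}), and the maps in (\ref{new}) are finite linear combinations of elements of $G$, so we can apply them to encoded forms in $S_k(\fN)$. Finally, we can compute the vector $v(f)$ in (\ref{vec}) from an encoding. Linear algebra with encoded forms in $S_k(\fN)$ thus reduces to linear algebra with finite vectors over $\Qbar$.

\section{Computing the systems of eigenvalues}\label{S:alg}

\begin{alg}\label{basis}
Given $F$, $\fN$, and $k$, this algorithm returns an encoded basis of $S_k(\fN)$.
\begin{enumerate}
\item From the spanning sets of Proposition \ref{large}, extract a basis $g_1,\dots,g_s$ of $S_{k+16}(\fN)$ and a basis $\phi_1,\dots,\phi_t$ of $S_{9k}(\fN)$.
\item Using the map $v$ for $S_{9k+144}(\fN)$, write the condition
\[
v\bigl((X_1g_1+\dots+X_sg_s)^9\bigr)\in\operatorname{span}\{v(E^9\phi_1),\dots,v(E^9\phi_t)\}
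\]
as a finite system of polynomial equations in $X_1,\dots,X_s$ over $\Qbar$.
\item For $j=1,\dots,s$, decide whether the system has a solution with $X_1=\dots=X_{j-1}=0$ and $X_j=1$. If it does, find one in $\Qbar^s$ and output $(X_1g_1+\dots+X_sg_s)/E$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of correctness]
Steps 1 and 2 are effective by \S\ref{S:exp}; in Step 2 one expands the ninth power and applies linear equations that define the span. By Lemma \ref{sturm} and Proposition \ref{small}, the complex solutions form the linear subspace of $\CC^s$ corresponding to $E\cdot S_k(\fN)$. Step 3 is effective by elimination. Alternatively, by the Nullstellensatz, a system over $\Qbar$ either has a solution in $\Qbar$ or generates the unit ideal, and one may search for both outcomes at once. Step 3 selects one vector of the subspace for each possible position of the first nonzero coordinate, and such vectors form a basis in echelon form. The quotients by $E$ are encoded by Lemma \ref{encode}(c).
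\end{proof}

\begin{alg}\label{systems}
Given $F$, $\fD\mid\fN$, and $k$, this algorithm returns the list in Theorem \ref{main}.
\begin{enumerate}
\item Compute a basis of $S_k(\fN)$ by Algorithm \ref{basis}, and then a basis of the kernel (\ref{new}).
\item On this kernel, compute the matrices of the $W_{\fp^e}$ and of the $T_\fp$ with $\fp\nmid\fN$ and $\Nm\fp\leq B(k,\fN^2)$. Find their common eigenspaces.
\item In each common eigenspace choose an encoded form $f\neq0$. Output its Atkin--Lehner signs and the program which, given $\fp\nmid\fN$, solves $v(f|T_\fp)=\lambda_\fp\,v(f)$ for $\lambda_\fp$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of correctness]
Each step is effective by \S\ref{S:exp}. By Lemma \ref{hecke}(b), every $T_\fp$ with $\fp\nmid\fN$ acts as a scalar on each space found in Step 2. These spaces are therefore exactly the common eigenspaces of all the operators in Theorem \ref{main}, and each system is output once.
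\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection*{Comments}
Like the theorem of \cite{GV}, Theorem \ref{main} asserts no bound on running time. The gain here is in the proof. We have not implemented the algorithm, and we expect its large auxiliary weights and polynomial systems to make it much slower than the quaternionic methods. Those methods have also been extended beyond the setting of \cite{GV}, to arbitrary class number \cite{DV}, which we have not considered.

\end{document}
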